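\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{{\rm vol}}
\newcommand{\Ent}{{\rm Ent}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}

\begin{document}
\title{Li-Yau inequality on graphs with the optimal constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a local Li-Yau estimate for the heat equation on graphs of bounded geometry under the classical curvature-dimension inequality $CD(n,-K)$. Up to an arbitrarily small loss, the gradient term has coefficient $1$ and the leading term is $n/2t$, as on manifolds. Both constants are optimal. The gradient term is truncated, and an example shows that this is necessary. The boundary error is $O(R^{-2})$, no cut-off functions are assumed, and the weights need not be symmetric.

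For unweighted graphs satisfying only $CD(\infty,0)$, the estimate holds with the exponent of volume growth in place of $n$. We deduce Harnack and relative volume inequalities with the corresponding exponents.
\end{abstract}

\section{Introduction and main ideas}

On a complete $n$-dimensional manifold of non-negative Ricci curvature, the theorem of Li and Yau \cite{LY} gives
\begin{equation}\label{eq:ly}
\frac{|\nabla u|^2}{u^2}-\frac{\partial_tu}{u}\le\frac n{2t}
\end{equation}
for every positive solution of $\partial_tu=\Delta u$. There is also a local form, for solutions in a ball of radius $R$ and curvature at least $-K$. It gives up an arbitrarily small fraction of the two constants and has an error of order $R^{-2}+K$.

Bauer, Horn, Lin, Lippner, Mangoubi and Yau \cite{B+} found a counterpart on graphs. They strengthened the curvature-dimension inequality $CD$ to a non-linear condition $CDE$, and under $CDE(n,0)$ they proved
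\begin{equation}\label{eq:source}
\frac{2\Gamma(\sqrt u)}{u}-\frac{\partial_tu}{u}\le\frac nt+\frac CR .
\end{equation}
On a manifold the first term equals $\frac12|\nabla u|^2/u^2$. So \eqref{eq:source} differs from the manifold theorem in four ways. The hypothesis is stronger, the gradient term is halved, the constant is doubled, and the error is $1/R$. An error $1/R^2$ is obtained in \cite{B+} for graphs that are assumed to carry strong cut-off functions.

Our main result, Theorem~\ref{thm:main}, addresses all four points. On a graph of bounded geometry satisfying $CD(n,-K)$, for every $\eps>0$ there are $\delta>0$ and $C$ such that
\begin{equation}\label{eq:intro}
(1-\eps)\min\Big\{\frac{\Gamma(u)}{u^2},\delta\Big\}-\frac{\partial_tu}{u}
\le\frac{n+\eps}{2t}+C\Big(\frac1{t^2}+\frac1{R^2}+K\Big).
\end{equation}
For each $n\ge2$ the constant $n/2$ is optimal, and neither the truncation nor the term $t^{-2}$ can be omitted. For unweighted graphs of degree at most $D$ satisfying $CD(\infty,0)$, we obtain \eqref{eq:intro} with $n=\lfloor D/2\rfloor$. On $\Z^k$ this is the Euclidean constant $k/2$, whereas \eqref{eq:source} gives $2k$.

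\subsection{Using the Harnack inequality algebraically}

M\"unch \cite{M3} observed that $CD(n,0)$ gives an exact Li-Yau inequality for solutions of $\partial_tf=\Delta f+\Gamma(f)$ with small gradient. Comparing $e^f$ with a true solution $u$ yields \eqref{eq:ly} up to an error that is small relative to $\sup u$. This is useless where $u$ is much smaller than its supremum, and the main task is to remove that defect.

Let $T_s$ be the backward time shift. A Harnack inequality says that $H-T_s$ maps non-negative solutions to non-negative solutions on a smaller set. Products of the operators $T_s$ and $H-T_s$ then do the same, so positivity of polynomials turns into inequalities for solutions. With these inequalities we show that $u$, $\nabla u$ and $\partial_tu$ are well controlled by their values a short time earlier. We also show that at the earlier time the influence of distant data is negligible. The poor constant $H$ ends up only in the error terms. Viewing a Harnack inequality as domination of time shifts is an idea of Kor\'anyi and Taylor \cite{KT}.

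\subsection{Volume growth as a dimension}

The best $n$ in $CD(n,0)$ can exceed the large-scale dimension. It is $2k$ on $\Z^k$, and some graphs satisfy $CD(\infty,0)$ but no $CD(n,0)$, see \cite{GHH}. For unweighted graphs we argue by blow-up. If the Li-Yau bound with constant $n/2$ fails at larger and larger scales, then a limit graph carries a function $g$ with $\Delta g=1$ and with $\Gamma_2(g)\le1/n$ on average. An inequality of Cram\'er-Rao type then forces the entropy of the random walk to grow at least like $\frac n2\log t$. This is impossible when $n$ exceeds the exponent of volume growth.

\subsection{Background on Li-Yau inequalities on graphs}

After \cite{B+}, Li-Yau inequalities for the heat equation were proved under several other non-linear curvature conditions \cite{HLLY,M1,DKZ,Z}. Under the classical condition, M\"unch \cite{M3} and Russ and Pajot \cite{RP} proved them for the modified equation and deduced volume doubling. Guo, Huang and Huang \cite{GHH} extended this to unweighted graphs with $CD(\infty,0)$. They also proved the Poincar\'e inequality, and hence the parabolic Harnack inequality by Delmotte's theorem \cite{D}.

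The closest result is that of Ding, Liu and Zhou \cite[Theorem 1.3]{DLZ}. They consider reversible chains of bounded geometry that satisfy $CD(\infty,0)$ and whose measure is bounded above and below. For bounded solutions on the whole graph they prove
\begin{equation}\label{eq:dlz}
\Gamma(\log u)-\alpha\,\partial_t\log u\le C\alpha/t\qquad(\alpha\ge\alpha_0),
\end{equation}
with unspecified constants $\alpha_0>1$ and $C$. They too derive a bound on the time derivative from a Harnack inequality, and our Proposition~\ref{prop:time} is a local form of that implication. Curvature-free criteria for Li-Yau inequalities on strongly local spaces are given in \cite{Dir}.

The new features of \eqref{eq:intro} are the two optimal constants and its validity for local solutions, negative curvature and non-symmetric weights. Under our hypotheses it implies \eqref{eq:dlz} (Corollary~\ref{cor:log}). We do not treat potentials, or the weighted chains of \cite{DLZ} that satisfy no finite-dimensional condition. Our constants $\delta$ and $C$ are not explicit, so for small $t$ the estimate \eqref{eq:source} remains the better one when $CDE$ holds.

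\medskip
\textbf{Organization of the paper.} Section~\ref{sec:setup} fixes notation. Section~\ref{sec:cd} states the curvature hypotheses and treats the modified equation. The main theorem is proved in Section~\ref{sec:grad} and integrated in Section~\ref{sec:harnack}. Section~\ref{sec:ex} shows that it is sharp, and Section~\ref{sec:app} gives two applications.

\section{Setup and notations}\label{sec:setup}

Let $G=(V,E)$ be a connected simple graph with edge weights $w_{xy}>0$, not necessarily symmetric, and vertex measure $\mu>0$. Put $q_{xy}=w_{xy}/\mu(x)$ and
\[
\Delta f(x)=\sum_{y\sim x}q_{xy}\big(f(y)-f(x)\big).
\]
\emph{Bounded geometry} means that for some $\Lambda\ge1$
\begin{equation}\label{eq:bg}
q_{xy}\ge\Lambda^{-1}\quad(x\sim y),\qquad q_x:=\sum_{y\sim x}q_{xy}\le\Lambda\quad(x\in V).
\end{equation}
Then $\Delta$ is bounded on $\ell^\infty(V)$, and $P_t=e^{t\Delta}$ is a Markov semigroup. We write $\|\cdot\|$ for the supremum norm, $d$ for the graph distance, and $B(x,r)=\{y:d(x,y)\le r\}$ for real $r\ge0$. The backward cylinders
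\[
Q_r(x,t)=B(x,r)\times[t-r^2,t]
\]
are the lower halves of the balls of the metric $d_*((x,t),(y,s))=\max\{d(x,y),|t-s|^{1/2}\}$.

A \emph{solution on $S\times I$} is a function on $V\times I$, continuous in time, with $\partial_tu=\Delta u$ on $S\times I$. We call it non-negative, or positive, if it is so on $S$ and at all neighbors of $S$.

The matrix $\Delta+\Lambda$ has non-negative entries, and its entries on edges are at least $1/\Lambda$. Since $\partial_t(e^{\Lambda t}u)=(\Delta+\Lambda)e^{\Lambda t}u$, a non-negative solution on $S\times I$ has the following properties, for times in $I$.
\begin{itemize}
\item[(E1)] $\partial_tu\ge-\Lambda u$ on $S$. If a path of length $k$ in $S$ joins $x$ and $y$, then $u(y,t)\ge e^{-\Lambda s}\frac{(s/\Lambda)^k}{k!}u(x,t-s)$.
\item[(E2)] $\int_0^1u(y,t-s)\,ds\le\Lambda e^\Lambda u(x,t)$ for $x\in S$ and $y\in B(x,1)$.
\item[(E3)] If $B(x,1)\subset S$, then $e^{\Lambda t}u(x,t)$ is convex in $t$.
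\end{itemize}

We also use the \emph{maximum principle}. Let $g$ be a $C^1$ curve in $\ell^\infty(V)$ with
\[
\partial_tg(x)\le\sum_{y\sim x}c_{xy}(t)\big(g(y)-g(x)\big)+b(x,t)g(x),
\]
where $c\ge0$ and $b$ are bounded. If $g\le0$ initially, then $g\le0$ at later times. Indeed, for large $M$ the function $\tilde g=e^{Mt}g$ satisfies $\partial_t\tilde g\le C\|\tilde g_+\|$, and Gronwall's lemma applies. The same holds on a finite set if $g\le0$ at its outer neighbors.

\section{Curvature-dimension inequalities}\label{sec:cd}

The forms of Bakry and \'Emery \cite{BE} are
\[
\Gamma(f,g)(x)=\frac12\sum_{y\sim x}q_{xy}(f(y)-f(x))(g(y)-g(x)),\qquad
\Gamma_2(f)=\frac12\Delta\Gamma(f)-\Gamma(f,\Delta f),
\]
where $\Gamma(f)=\Gamma(f,f)$. Put $|\nabla f|=\sqrt{\Gamma(f)}$ and $\|\nabla f\|=\sup|\nabla f|$. At each vertex $|\nabla f|$ is a seminorm, and $|f(y)-f(x)|\le\sqrt{2\Lambda}\,|\nabla f|(x)$ for $y\sim x$.

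\begin{definition}
The condition $CD(n,-K)$ means that $\Gamma_2(f)\ge\frac1n(\Delta f)^2-K\Gamma(f)$ for all $f$. The condition $CDE(n,-K)$ of \cite{B+} asks for the same lower bound on $\Gamma_2(f)-\Gamma(f,\Gamma(f)/f)$, for positive $f$ and at the vertices where $\Delta f<0$.
\end{definition}

\begin{remark}\label{rem:cde}
$CDE(n,-K)$ implies $CD(n,-K)$; compare \cite{M2,DLZ}. If $\Delta f(x)<0$, apply $CDE$ to $f+M$ and let $M\to\infty$. The other cases follow by a change of sign and by continuity.
\end{remark}

Until the end of Section~\ref{sec:harnack} we assume one of the following hypotheses.
\begin{itemize}
\item[(A)] $G$ satisfies \eqref{eq:bg} and $CD(n,-K)$, with $0<n<\infty$ and $K\ge0$.
\item[(B)] $q_{xy}=1$ on all edges, the degrees are at most $D$, $CD(\infty,0)$ holds, and $\#B(x,r)\le C_Vr^N$ for all $x$ and all $r\ge1$. In this case we set $\Lambda=D$ and $K=0$, and \emph{$n$ is any fixed number larger than $N$}.
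\end{itemize}
The \emph{data} are $(n,\Lambda)$ in case (A) and $(n,N,D,C_V)$ in case (B). Constants $c,C>0$ depend only on the data unless we indicate otherwise. No constant depends on $K$.

\subsection{Semigroup bounds and cut-off functions}

The next lemma is known; see \cite{LL} for (A) and \cite{GHH} for (B).

\begin{lemma}\label{lem:semi}
If $g$ is bounded, $t>0$ and $Kt\le1$, then
\[
\|\nabla P_tg\|+\sqrt t\,\|\Delta P_tg\|+t^{-1/2}\|P_tg-g\|\le C\|\nabla g\|,
\]
\[
t^{1/2}\|\nabla P_tg\|+t\|\Delta P_tg\|+t^{3/2}\|\nabla\Delta P_tg\|+t^2\|\Delta^2P_tg\|\le C\|g\|.
\]
\end{lemma}

\begin{proof}
We have $\Gamma_2(f)+K\Gamma(f)\ge(\Delta f-\theta\Delta^2f)^2/n_0$, with $(\theta,n_0)=(0,n)$ in case (A) and $(\theta,n_0)=(\frac12,D(D+3))$ in case (B). The second case is \cite[Proposition 3.2]{GHH}. It follows from Cauchy-Schwarz for the polarized form $\Gamma_2(\cdot,\cdot)(x)$ and the identity $4\Gamma_2(f,\one_x)(x)=\Delta^2f(x)-2\Delta f(x)$. By Jensen's inequality,
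\[
\frac d{ds}\,e^{2Ks}P_s\Gamma(P_{t-s}g)=2e^{2Ks}P_s\big[(\Gamma_2+K\Gamma)(P_{t-s}g)\big]\ge\frac2{n_0}\big((1-\theta\Delta)\Delta P_tg\big)^2.
\]
The operator $(1-\theta\Delta)^{-1}=\int_0^\infty e^{-s}P_{\theta s}\,ds$ is a contraction. So integrating in $s$ bounds the first two terms of the first line. Integrating the second term in time bounds the third. Moreover,
\[
\|g\|^2\ge P_t(g^2)-(P_tg)^2=2\int_0^tP_s\Gamma(P_{t-s}g)\,ds\ge2te^{-2Kt}\Gamma(P_tg).
\]
The remaining bounds follow from the semigroup property.
\end{proof}

As in \cite{MN}, we build cut-off functions by smoothing the distance with the heat flow.

\begin{lemma}\label{lem:cut}
Let $x\in V$, $r>0$ and $Kr^2\le1$. There is $\phi:V\to[0,1]$, equal to $1$ on $B(x,r)$ and to $0$ outside $B(x,2r)$, with $\|\nabla\phi\|\le C/r$ and $\|\Delta\phi\|\le C/r^2$. Also, for a constant $c_0\in(0,\frac14]$,
\begin{equation}\label{eq:stay}
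P_{c_0r^2}\one_{B(x,r)}(x)\ge1/2.
\end{equation}
\end{lemma}

\begin{proof}
Let $g=\min\{1,(2-d(x,\cdot)/r)_+\}$ and $h=P_{cr^2}g$. For small $c$, Lemma~\ref{lem:semi} gives $\|h-g\|\le\frac14$, $\|\nabla h\|\le C/r$ and $\|\Delta h\|\le C/r^2$. Take $\phi=\chi(h)$, where $\chi:\R\to[0,1]$ is smooth, vanishes on $(-\infty,\frac14]$ and equals $1$ on $[\frac34,\infty)$. Taylor's formula gives $|\Delta\phi|\le C|\Delta h|+C\Gamma(h)$. For \eqref{eq:stay}, use the cut-off for radius $r/2$ and $\|P_t\phi-\phi\|\le t\|\Delta\phi\|$.
\end{proof}

\subsection{The modified heat equation}

In the next proposition, existence and case (A) follow M\"unch \cite{M3}; see also \cite{RP}. Case (B) is new. The dimension parameter used in \cite{GHH} for such graphs is $D(D+3)$.

\begin{prop}\label{prop:mod}
For every $M\ge1$ there is $t_M$, depending only on $M$ and the data, with the following property. Let $t\ge t_M$ and $Kt\le1$, and let $f_0$ be bounded with $\Gamma(f_0)\le M/t$ and $|\Delta f_0|\le M/t$. Then $\partial_\sigma f=\Delta f+\Gamma(f)$ has a solution on $V\times[0,t]$ with initial value $f_0$, and
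\[
\inf f_0\le f\le\sup f_0,\qquad\Gamma(f)\le\frac{e^2M}t,\qquad
\Gamma(f)-\partial_\sigma f\le\frac n{2\sigma}+e\sqrt{\frac{nKM}t}.
\]
\end{prop}

\begin{proof}
The equation is a smooth ordinary differential equation in $\ell^\infty(V)$. The operator $\Delta_f=\Delta+2\Gamma(f,\cdot)$ has rates $q_{xy}(1+f(y)-f(x))$. These are non-negative as long as $f$ varies by at most $1$ along edges. With $F=\Gamma(f)-\partial_\sigma f=-\Delta f$, differentiation gives
\begin{equation}\label{eq:evol}
(\partial_\sigma-\Delta_f)\partial_\sigma f=0,\qquad
(\partial_\sigma-\Delta_f)\Gamma(f)=(\partial_\sigma-\Delta_f)F=-2\Gamma_2(f).
\end{equation}
The maximum principle yields $|\partial_\sigma f|\le2M/t$ and $\Gamma(f)\le e^{2K\sigma}M/t$. For large $t_M$ the variation along edges therefore stays below $\frac12$, and the solution extends to $[0,t]$. The bounds on $f$ follow from the maximum principle with rates $q_{xy}(1+\frac12(f(y)-f(x)))$. It remains to bound $F$.

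\smallskip
\emph{Case (A).} Put $b=e\sqrt{nKM/t}$ and $a(\sigma)=\frac n{2\sigma}+b$. Then $(\partial_\sigma-\Delta_f)F\le-\frac2n(F^2-b^2)$ and $a'\ge-\frac2n(a^2-b^2)$. Hence
\[
(\partial_\sigma-\Delta_f)(F-a)\le-\tfrac2n(F+a)(F-a).
\]
Since $F\le a$ for small $\sigma$, the maximum principle gives $F\le a$ throughout.

\smallskip
\emph{Case (B).} Put $a(\sigma)=n/2\sigma$. If no $t_M$ works, there are graphs $G_j$ with the same data, times $t_j\to\infty$ and solutions $f_j$ for which $F\le a$ fails. Let $\sigma_j$ be the first time at which $\sup F=a$, and let $a_j=a(\sigma_j)$. Since $|F|\le3M/t_j$, both $\sigma_j$ and $1/a_j$ are comparable to $t_j$. Choose $x_j$ with $F(x_j,\sigma_j)\ge a_j-a_j^3$, and put
\[
g_j=-f_j(\cdot,\sigma_j)/a_j .
\]

\emph{Step 1: freezing time.} The function $h=\partial_\sigma f_j$ is $O(t_j^{-1})$, and $(\partial_\sigma-\Delta)h=2\Gamma(f_j,h)=O(t_j^{-3/2})$. Duhamel's formula on an interval of length $\sqrt{t_j}$ and Lemma~\ref{lem:semi} give $\|\nabla h\|=O(t_j^{-5/4})$ for $\sigma\ge\sqrt{t_j}$. Thus, for fixed $\tau>0$,
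\begin{equation}\label{eq:freeze}
-f_j(\cdot,\sigma_j-s)/a_j=g_j+e_{j,s},\qquad\sup_{0\le s\le\tau}\|\nabla e_{j,s}\|\to0 .
\end{equation}

\emph{Step 2: an averaged bound on $\Gamma_2$.} Up to time $\sigma_j$ the function $Y=a-F$ is non-negative. By \eqref{eq:evol}, $(\partial_\sigma-\Delta_{f_j})Y=2\Gamma_2(f_j)-2a^2/n$. The rates of $\Delta_{f_j}$ lie in $[1-\beta_j,1+\beta_j]$ with $\beta_j\to0$, so $\Delta_{f_j}Y\ge(1-\beta_j)\Delta Y-2D\beta_jY$. Apply Duhamel's formula for $U_s=e^{-2D\beta_js}P_{(1-\beta_j)s}$, use $Y(x_j,\sigma_j)\le a_j^3$, and divide by $2a_j^2$. We get
\begin{equation}\label{eq:avg}
\frac{[U_\tau Y(\cdot,\sigma_j-\tau)](x_j)}{2a_j^2}+\int_0^\tau U_s\Gamma_2(g_j+e_{j,s})(x_j)\,ds\le\frac\tau n+o(1).
\end{equation}
Both terms on the left are non-negative. At each vertex $\sqrt{\Gamma_2}$ is a seminorm bounded by $C\|\nabla\cdot\|$. So Minkowski's inequality gives
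\begin{equation}\label{eq:avg2}
\int_0^\tau U_s\Gamma_2(g_j)(x_j)\,ds\le\frac\tau n+o(1).
\end{equation}

\emph{Step 3: passing to a limit.} Along a subsequence there is a rooted graph $(G,x)$ each of whose balls about $x$ is isomorphic, for large $j$, to the corresponding ball of $(G_j,x_j)$. We identify these balls. The graph $G$ satisfies (B). By the exponential series, the kernel $U_s(x_j,y)$ converges to the heat kernel $p_s(y)=P_s\one_y(x)$ of $G$, locally uniformly in $s$. This kernel is positive for $s>0$.

Take $\tau=1$ and fix $y$. Then \eqref{eq:avg} gives $Y(y,\sigma_j-1)=O(a_j^2)$, so $\Delta g_j(y)\to1$ by \eqref{eq:freeze}. By \eqref{eq:avg2}, $\Gamma_2(g_j)(y)$ is bounded. Write $\Gamma_2(g)(y)=\sum_i\ell_{y,i}(g)^2$ with finitely many finitely supported linear forms $\ell_{y,i}$. Because the graphs are unweighted, \emph{the same} forms represent $\Gamma_2(\cdot)(y)$ on $G_j$ for large $j$. After a diagonal extraction, every sequence $\ell_{y,i}(g_j)$ converges.

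The functions $g_j$ need not converge. However, the finitely supported linear forms $\ell$ for which $\ell(g_j)$ converges make up a vector space, and $\ell\mapsto\lim\ell(g_j)$ is linear on it. Extend this functional to all finitely supported forms. The extension is evaluation at some function $g:V\to\R$. By Fatou's lemma,
\[
\Delta g\equiv1,\qquad\int_0^\tau P_s\Gamma_2(g)(x)\,ds\le\frac\tau n\quad\text{for all }\tau>0 .
\]

\emph{Step 4: entropy.} As $\Delta g$ is constant, $\Delta\Gamma(g)=2\Gamma_2(g)\ge0$. Dynkin's formula, stopped on leaving large balls, and Fatou's lemma give $P_\tau\Gamma(g)(x)\le\Gamma(g)(x)+2\tau/n$. In particular the sum $1=\sum_yp_\tau(y)\Delta g(y)$ converges absolutely when written over ordered edges. Hence, with $p=p_\tau$,
\[
1=\sum_{\{y,z\}\in E}(p(y)-p(z))(g(z)-g(y)).
\]
Let $\Ent(\tau)=-\sum p\log p$. For $k=d(x,y)$ we have $e^{-D\tau}\tau^k/k!\le p(y)\le(D\tau)^k/k!$. These bounds justify termwise differentiation, which gives
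\[
\Ent'(\tau)=\sum_{\{y,z\}\in E}(p(y)-p(z))(\log p(y)-\log p(z)).
\]
Cauchy-Schwarz and the inequality $(\xi-\xi')^2\le\frac{\xi+\xi'}2(\xi-\xi')(\log\xi-\log\xi')$ now yield $1\le\Ent'(\tau)\,P_\tau\Gamma(g)(x)$. Therefore $\Ent(\tau)\ge\frac n2\log\tau-O(1)$ as $\tau\to\infty$.

On the other hand, Lemma~\ref{lem:semi} applied to truncations of $d(x,\cdot)$ shows that $\sum p(y)d(x,y)\le C\sqrt\tau$. By Jensen's inequality, for $\tau\ge1$,
\[
\Ent(\tau)\le\sum_yp(y)\frac{d(x,y)}{\sqrt\tau}+\log\sum_ye^{-d(x,y)/\sqrt\tau}\le C+\frac N2\log\tau .
\]
This contradicts $n>N$.
\end{proof}

\section{Gradient estimates}\label{sec:grad}

This section proves the main result.

\begin{theorem}\label{thm:main}
Assume (A) or (B), and let $0<\eps<1$. There are $\delta>0$ and $C$, depending only on $\eps$ and the data, such that every positive solution $u$ on $B(x,R)\times[0,t]$, with $R,t>0$, satisfies at $(x,t)$
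\[
(1-\eps)\min\Big\{\frac{\Gamma(u)}{u^2},\delta\Big\}-\frac{\partial_tu}{u}
\le\frac{n+\eps}{2t}+C\Big(\frac1{t^2}+\frac1{R^2}+K\Big).
\]
\end{theorem}

By shifting time and taking a limit, $[0,t]$ may be replaced by $(0,t]$.

\subsection{Preliminaries}

The first lemma is a form of the integration argument of \cite[Section 5]{B+}. The short proof is that of \cite[Lemma 3.1]{DLZ}.

\begin{lemma}\label{lem:path}
Suppose that $\Gamma(f)\le\alpha(\partial_tf+b)$ on $V\times[t_1,t_2]$, with constants $\alpha>0$ and $b$. Put $\tau=t_2-t_1$. Then
\[
f(x,t_1)\le f(y,t_2)+b\tau+2\alpha\Lambda\,d(x,y)^2/\tau .
\]
\end{lemma}

\begin{proof}
After adding $bt$ to $f$ we may assume $b=0$, so $f$ is non-decreasing in time. Let $x\sim y$ and $\psi(s)=f(x,t_1)-f(y,s)$. If $\psi(t_2)>0$, then $0<\psi(s)\le f(x,s)-f(y,s)$ for all $s$. Hence $-\psi'\ge\psi^2/(2\alpha\Lambda)$, and $\psi(t_2)\le2\alpha\Lambda/\tau$. In general, divide the time equally among the edges of a geodesic.
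\end{proof}

\begin{lemma}\label{lem:loc}
Let $Kr^2\le1$, and let $u$ be a non-negative solution on $B(x,2r)\times[0,\tau]$. Suppose that $g:V\to[0,M]$ satisfies $g\le u(\cdot,0)$ on $B(x,2r)$. Then $u(\cdot,t)\ge P_tg-CMt/r^2$ on $B(x,r)$ for $0\le t\le\tau$.
\end{lemma}

\begin{proof}
With $\phi$ from Lemma~\ref{lem:cut}, the function $u-P_tg+M(1-\phi)+CMt/r^2$ is a supersolution on $B(x,2r)$. It is non-negative initially and at the outer neighbors of the ball.
\end{proof}

\begin{lemma}\label{lem:int}
Let $r\ge1$ and $Kr^2\le1$. Every solution on $Q_r(z_0)$ satisfies $|\nabla u|(z_0)\le Cr^{-1}\sup_{Q_r(z_0)}|u|$.
\end{lemma}

\begin{proof}
We may assume that the supremum is $1$ and that $r\ge2$. On $Q_{r-1}(z_0)$ put $\varrho=r-1-d_*(\cdot,z_0)$. Let $S=\max\varrho|\nabla u|$ be attained at $z=(y,\sigma)$, and put $\rho=\varrho(z)/2$. It suffices to show $S\le C$, which is clear if $\rho\le4$.

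Let $\rho>4$. On $Q_\rho(z)$ we have $|\nabla u|\le S/\rho$. Take the cut-off $\phi$ with center $y$ and radius $\rho/4$. For times in $[\sigma-\rho^2,\sigma]$, the function
\[
(\partial_t-\Delta)(\phi u)=-u\Delta\phi-2\Gamma(\phi,u)
\]
is supported in $B(y,\rho)$ and bounded by $C(1+S)/\rho^2$. Use Duhamel's formula on an interval of length $\lambda^2\rho^2$, with $\lambda\le1$. Lemma~\ref{lem:semi} gives
\[
\frac S{2\rho}=|\nabla(\phi u)|(z)\le\frac C{\lambda\rho}+\frac{C\lambda(1+S)}\rho .
\]
For a small constant $\lambda$ this yields $S\le C$.
\end{proof}

\subsection{Estimates for bounded solutions}

\begin{prop}\label{prop:bdd}
For every $\eta>0$ there is $A=A(\eta)\ge1$ with the following property. If $0\le g\le1$, $t\ge A$ and $Kt\le1/A$, then $v=P_tg$ satisfies
\[
\Gamma(v)\le v\,\partial_tv+\frac n{2t}v^2+\frac\eta t .
\]
\end{prop}

\begin{proof}
Fix $\gamma\in(0,\frac14)$. The implied constants below may depend on $\gamma$. Write $v(\cdot,\sigma)=P_\sigma g$ and $\tilde v=v+\gamma$. By Lemma~\ref{lem:semi}, the function $f_0=\log\tilde v(\cdot,\gamma t)$ satisfies the hypotheses of Proposition~\ref{prop:mod} with $M=M(\gamma)$. For large $t$, let $f$ solve the modified equation starting from $f_0$ at time $\gamma t$. Put $\hat v=e^f\in[\gamma,2]$.

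The differences $\xi_y=f(y)-f(x)$ along edges are $O(t^{-1/2})$. So
\[
(\Delta-\partial_\sigma)\hat v(x)=\hat v(x)\sum_{y\sim x}q_{xy}\big(e^{\xi_y}-1-\xi_y-\tfrac12\xi_y^2\big)=O(t^{-3/2}).
\]
Duhamel's formula and Lemma~\ref{lem:semi} give, on $[\gamma t,t]$,
\[
\|\hat v-\tilde v\|=O(t^{-1/2}),\qquad\|\nabla(\hat v-\tilde v)\|=O(t^{-1}).
\]
Hence $\hat v\,\Gamma(f)=\Gamma(\hat v)/\hat v+O(t^{-3/2})=\Gamma(v)/\tilde v+O(t^{-3/2})$. Multiplying the last inequality of Proposition~\ref{prop:mod} by $\hat v$, we obtain for $t/2\le\sigma\le t$
\[
\frac{\Gamma(v)}{\tilde v}-\partial_\sigma\hat v\le\frac{n\tilde v}{2(\sigma-\gamma t)}+O\Big(t^{-3/2}+\frac{\sqrt{Kt}}t\Big).
\]
Average this over $\sigma\in[t-t^{3/4},t]$. The averages of $\partial_\sigma\hat v$ and $\partial_\sigma v$ differ by $O(t^{-1/2-3/4})$. By Lemma~\ref{lem:semi}, each of $\Gamma(v)/\tilde v$, $\partial_\sigma v$ and $\tilde v/(\sigma-\gamma t)$ varies by $O(t^{-5/4})$ on this interval. So at time $t$
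\[
\Gamma(v)\le\tilde v\,\partial_tv+\frac{n\tilde v^2}{2(1-\gamma)t}+\frac{O(t^{-1/4}+\sqrt{Kt})}t .
\]
Since $|\partial_tv|\le C/t$, replacing $\tilde v$ by $v$ and $1-\gamma$ by $1$ costs at most $C\gamma/t$, with $C$ independent of $\gamma$. Choose first $\gamma$ and then $A$.
\end{proof}

\subsection{A rough Harnack inequality}

In case (B) the parabolic Harnack inequality is known from \cite{GHH,D}. We give a direct proof, which needs no symmetry and allows $K>0$.

\begin{lemma}\label{lem:spread}
There are $A_1\ge4$ and $c_1\in(0,\frac12]$ with the following property. Let $r>0$, $KA_1^2r^2\le1$ and $r^2/2\le\tau\le5r^2$. Let $u$ be a non-negative solution on $B(x,A_1r)\times[0,\tau]$ with $u(\cdot,0)\ge1$ on $B(x,r)$. Then $u(\cdot,\tau)\ge c_1$ on $B(x,2r)$.
\end{lemma}

\begin{proof}
For $r$ below any fixed constant this follows from (E1), because either $B(x,2r)=\{x\}$ or $\tau\ge\frac18$. So we may assume that $r$ is large.

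Put $v=P_t\one_{B(x,r)}$ and $h=\gamma+(1-\gamma)v$, where $0<\gamma<1$. Suppose that $r$ and $A_1$ are large in terms of $\gamma$, and let $c_0r^2\le t\le5r^2$. By Lemma~\ref{lem:semi}, the ratios of $h$ along edges are at least $\frac12$. Proposition~\ref{prop:bdd} with $\eta=\gamma^2$ then gives
\[
\Gamma(\log h)\le\frac{4\Gamma(h)}{h^2}\le4\Big(\partial_t\log h+\frac{n+2}{2c_0r^2}\Big).
\]
By \eqref{eq:stay} and Lemma~\ref{lem:path}, $h(\cdot,\tau)\ge c$ on $B(x,2r)$, with $c$ independent of $\gamma$. Take $\gamma=c/2$. Then $v(\cdot,\tau)\ge c/2$ on that ball. Lemma~\ref{lem:loc} gives $u(\cdot,\tau)\ge c/2-C/A_1^2$ there, which is at least $c/4$ for large $A_1$.
\end{proof}

\begin{prop}\label{prop:H}
There is $H\ge2$ with the following property. Let $r>0$ and $KH^2r^2\le1$, and let $u$ be a non-negative solution on $Q_{Hr}(x,t)$. Then
\[
u(y,t-r^2)\le Hu(x,t)\qquad\text{for }y\in B(x,r).
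\]
If $r\ge1$, then also $r|\nabla u|(x,t-r^2)\le Hu(x,t)$.
\end{prop}

\begin{proof}
We use the point selection of Krylov and Safonov \cite{KS}. Take $H\ge A_1+3$, define $p$ by $2^{-p}=c_1$, and let $z_0=(x,t-r^2)$. On $Q_{2r}(z_0)$ put $\varrho=2r-d_*(\cdot,z_0)$. Let $S=\max\varrho^pu$ be attained at $z=(y,\sigma)$. We may assume $S>0$.

With $\rho=\varrho(z)/2\le r$ we have $u\le2^pu(z)$ on $Q_\rho(z)$. It follows that $u(\cdot,\sigma)\ge u(z)/2$ on $B(y,c\rho)$, for a constant $c\le\frac14$. For $\rho\ge2$ this comes from Lemma~\ref{lem:int}, and for $\rho<2$ the ball is the single vertex $y$.

Put $r_i=2^{-i}r$, and let $k$ be the least index with $r_k\le c\rho$. Since $r^2\le t-\sigma\le5r^2$, we can write $t-\sigma=\lambda\sum_{i=0}^kr_i^2$ with $\frac34\le\lambda\le5$. Apply Lemma~\ref{lem:spread} about $y$ with radii $r_k,\dots,r_0$ and durations $\lambda r_i^2$. As $x\in B(y,2r)$,
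\[
u(x,t)\ge\tfrac12c_1^{k+1}u(z)\ge\frac{c_1}2\Big(\frac{c\rho}{2r}\Big)^pu(z).
\]
Thus $S\le Cr^pu(x,t)$, and so $u\le Cu(x,t)$ on $Q_r(z_0)$. Lemma~\ref{lem:int} gives the gradient bound. Finally, enlarge $H$.
\end{proof}

\subsection{The time derivative}

Let $T_su(x,t)=u(x,t-s)$. We call a polynomial $\mathcal A$ in such shifts \emph{positive with range $\rho$} if it shifts time by at most $\rho^2$, and $\mathcal Au(z)\ge0$ for all $z$ and all non-negative solutions $u$ on $Q_\rho(z)$. Non-negative linear combinations preserve this property.

If $\mathcal A$ and $\mathcal B$ are positive with ranges $\rho$ and $\rho'$, then \emph{$\mathcal{AB}$ is positive with range $\rho+\rho'+1$}. Indeed, $\mathcal B$ maps non-negative solutions on $Q_{\rho+\rho'+1}(z)$ to non-negative solutions on $Q_\rho(z)$. By Proposition~\ref{prop:H}, both $T_s$ and $H-T_s$ are positive with range $H\sqrt s$ when $KH^2s\le1$.

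\begin{prop}\label{prop:time}
There is $C_1$ such that, if $KR^2\le1$, every non-negative solution on $Q_R(x,t)$ satisfies $\partial_tu(x,t)\ge-C_1R^{-2}u(x,t)$.
\end{prop}

\begin{proof}
We first show how to take a square root. Let $X=T_s$ with $KH^2s\le1$, and let $a\ge1$. Suppose that $a^2-X^2$ is positive with range $\rho$. Put $Y=(H-X)/(H+a)$ and $\vartheta=H/(H+1)$. Then $Y$, $\vartheta-Y$ and $a+H-X$ are positive with range $H\sqrt s$. Since $1-Y=(a+X)/(H+a)$, for every $k\ge1$
\[
a+H\vartheta^k-X=\frac{a^2-X^2}{H+a}\sum_{i=0}^{k-1}Y^i+(a+H-X)Y^k+H(\vartheta-Y)\sum_{i=0}^{k-1}\vartheta^{k-1-i}Y^i .
\]
So the left side is positive with range $\rho+(k+1)(H\sqrt s+1)$.

Now let $r\ge1$ with $KH^2r^2\le1$. Fix an integer $m$ with $H\vartheta^m\le\frac14$, and define
\[
s_j=2^{-j}r^2,\qquad a_0=H,\qquad a_j=\sqrt{a_{j-1}}+4^{-j}.
\]
Take $k=mj$ at step $j$. By induction, $a_J-T_{s_J}$ is positive with range
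\[
Hr+\sum_{j=1}^J(mj+1)(H2^{-j/2}r+1)\le C(r+J^2).
\]
From $\log a_j\le\frac12\log a_{j-1}+4^{-j}$ we get $a_J\le e^{\kappa s_J}$, where $\kappa=(1+\log H)/r^2$. Let $J$ be the least index with $s:=s_J\le r^{-2}$. Then $J\le1+4\log_2r$, so the range is at most $C_0r$ for a constant $C_0\ge H$.

Take $r=R/C_0$. If $r<1$ or $\kappa\ge\Lambda$, the claim follows from (E1). Otherwise we have shown $u(x,t-s)\le e^{\kappa s}u(x,t)$. By (E3),
\[
(\partial_t+\Lambda)u(x,t)\ge\frac{1-e^{-(\Lambda-\kappa)s}}s\,u(x,t)\ge\Big(\Lambda-\kappa-\frac{\Lambda^2s}2\Big)u(x,t).
\]
As $\kappa$ and $s$ are at most $CR^{-2}$, the proof is complete.
\end{proof}

The function $\partial_tu+CR^{-2}u$ is therefore a non-negative solution too, and our estimates apply to it. Put $C_2=\max\{16C_1,64H^2\}$.

\begin{lemma}\label{lem:two}
Let $KR^2\le1$, and let $u$ be a positive solution on $Q_R(x,t)$ with $u(x,t)=1$. Put $\kappa=C_2/R^2$ and $W=\partial_tu(x,t)+2\kappa$. Then $W\ge\kappa$. If $1\le s\le1/W$ and $z=(x,t-s)$, then
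\begin{gather*}
|u(z)-1|\le2sW,\qquad-3W\le\partial_tu(z)\le\partial_tu(x,t)+3sW^2,\\
|\nabla u|(x,t)\le|\nabla u|(z)+C\sqrt s\,W .
\end{gather*}
\end{lemma}

\begin{proof}
Proposition~\ref{prop:time} gives $W\ge\kappa$. Hence $1\le s\le R^2/(64H^2)$. The same proposition, at radius $R/4$, shows that $h=\Delta u+\kappa u$ is non-negative on $Q_{3R/4}(x,t)$. So $h$ is a non-negative solution on $Q_{R/2}(x,t)$. Applying the proposition to $h$ and integrating, we get
\[
0\le h(x,t-\sigma)\le e^{\kappa\sigma}h(x,t)=e^{\kappa\sigma}(W-\kappa)\qquad(0\le\sigma\le s).
\]
On $B(x,1)$ we have
\begin{equation}\label{eq:ftc}
u(\cdot,t)=e^{-\kappa s}u(\cdot,t-s)+\int_0^se^{-\kappa\sigma}h(\cdot,t-\sigma)\,d\sigma .
\end{equation}
Thus $1-sW\le u(z)\le e^{\kappa s}\le1+2sW$. The bounds on $\partial_tu(z)=h(z)-\kappa u(z)$ follow.

For $1\le\sigma\le s$, Proposition~\ref{prop:H} gives $|\nabla h|(x,t-\sigma)\le HW/\sqrt\sigma$. By (E2), $\int_0^1|\nabla h|(x,t-\sigma)\,d\sigma\le CW$. Taking gradients in \eqref{eq:ftc} proves the last bound.
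\end{proof}

\subsection{General estimates in a ball}

We next replace the global bound in Proposition~\ref{prop:bdd} by the value of $u$ at one later point.

\begin{prop}\label{prop:lag}
For $0<\eta<1$ and an integer $m\ge H^2$ there is $A=A(\eta,m)\ge2$ with the following property. Let $s\ge A$ and $Ks\le1/A$. Let $u$ be a non-negative solution on $B(x,\sqrt{As})\times[t-(m+2)s,t]$ with $u(x,t)=1$. Then at $z=(x,t-s)$
\[
\Gamma(u)\le u\,\partial_tu+\frac n{2ms}u^2+\eta\Big(\frac1s+|\partial_tu|\Big).
\]
\end{prop}

\begin{proof}
Fix $\zeta\in(0,1)$, and take $A$ large in terms of $\zeta$ and $m$. Constants called $C$ do not depend on $\zeta$ or $m$. Put $t_0=t-(m+1)s$.

The polynomial $\zeta+\zeta^{-2m-1}X^{2m+2}-X$ is strictly positive on $[0,H]$. By a classical theorem of Bernstein \cite[Part VI, Problem 49]{PS}, every polynomial that is strictly positive on $[0,H]$ is a non-negative combination of products $X^i(H-X)^j$. Substitute $X=T_{s/2}$. We obtain $L=L(\zeta,m)\ge2H$ such that
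\begin{equation}\label{eq:three}
h(x,t-s/2)\le\zeta h(x,t)+\zeta^{-2m-1}h(x,t_0)
\end{equation}
for every non-negative solution $h$ on $Q_{L\sqrt s}(x,t)$.

Let $B_0=B(x,2L\sqrt s)$. We claim that $u(\cdot,t_0)\le M$ on $B_0$, with $M=M(\zeta,m)$. Choose an integer $k\ge\max\{H^2(m+1),16L^2\}$ and put $r^2=(m+1)s/k$. For large $A$ we have $r\ge1$, $Hr\le\sqrt s$ and $k\lfloor r\rfloor\ge2L\sqrt s$. Each vertex of $B_0$ is joined to $x$ by $k$ steps of length at most $r$ along a geodesic. Apply Proposition~\ref{prop:H} at each step. The cylinders used lie in $B(x,(2L+1)\sqrt s)\times[t_0-s,t]$, so the claim holds with $M=H^k$.

Define
\[
v(\cdot,\sigma)=P_{\sigma-t_0}\big(\one_{B_0}u(\cdot,t_0)\big),\qquad h=u-v+\zeta^{2m+2}.
\]
Lemma~\ref{lem:loc}, with radius $\frac12\sqrt{As}$, gives $u\ge v-CM(m+1)/A$ on $B_0\times[t_0,t]$. So $h\ge0$ there when $A$ is large. At time $t_0$ the function $h$ is constant on $B_0$. Setting $h(\cdot,\sigma)=h(\cdot,t_0)$ for $\sigma<t_0$ therefore makes it a non-negative solution on $Q_{L\sqrt s}(x,t)$.

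As $h(x,t)\le2$, inequality \eqref{eq:three} gives $h(x,t-s/2)\le3\zeta$. Apply Proposition~\ref{prop:H} to $h$ with $r^2=s/2$, and then Proposition~\ref{prop:time} on $Q_{\sqrt s}(z)$. We find that at $z$
\begin{equation}\label{eq:close}
|u-v|\le C\zeta,\qquad|\nabla(u-v)|\le C\zeta/\sqrt s,\qquad\partial_tv\le\partial_tu+C\zeta/s .
\end{equation}
Since $m\ge H^2$, Proposition~\ref{prop:H} also gives $u(z)\le H$ and $|\nabla u|(z)\le H/\sqrt s$.

Finally, apply Proposition~\ref{prop:bdd} to $v/M$, with elapsed time $ms$ and error parameter $\zeta/M^2$. At $z$ it gives $\Gamma(v)\le v\partial_tv+\frac n{2ms}v^2+\zeta/s$. Together with \eqref{eq:close} and $v\ge0$, this yields
\[
\Gamma(u)\le u\,\partial_tu+\frac n{2ms}u^2+C\zeta\Big(\frac1s+|\partial_tu|\Big).
\]
Choose $\zeta$ with $C\zeta\le\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Normalize $u(x,t)=1$. Let $0<\lambda\le1/(H^2+6)$, to be chosen in terms of $\eps$. Let $A$ be the largest of the numbers $A(\lambda^2,m)$ of Proposition~\ref{prop:lag} with $H^2\le m\le\lceil\lambda^{-2}\rceil$. Put
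\[
\delta=\frac\lambda{2A},\qquad A'=\frac{2C_2}\delta\ge A,\qquad
\tau=\min\Big\{t,\frac{R^2}{A'},\frac1{A'K}\Big\}.
\]
If $\tau<A'$, then $t^{-2}+R^{-2}+K\ge(A')^{-2}$. The theorem then holds, since its left side is at most $\delta+\Lambda$. So let $\tau\ge A'$. As $1/\tau\le1/t+A'(R^{-2}+K)$, it suffices to prove that at $(x,t)$
\begin{equation}\label{eq:goal}
(1-\eps)\min\{\Gamma(u),\delta\}-\partial_tu\le\frac{n+\eps}{2\tau}.
\end{equation}

We use Lemma~\ref{lem:two} on $Q_{\sqrt\tau}(x,t)$. Thus $\kappa=C_2/\tau\le\delta/2$ and $W=\partial_tu(x,t)+2\kappa\ge1/\tau$. If $W>2\delta$, then $\partial_tu(x,t)\ge\delta$ and \eqref{eq:goal} holds. Otherwise put
\[
s=\lambda/W\ge A,\qquad m=\min\big\{\lfloor\tau/s\rfloor-2,\lceil\lambda^{-2}\rceil\big\}.
\]
Since $\tau/s\ge1/\lambda$, we have $m\ge H^2$. Also $(m+2)s\le t$, $As\le R^2$ and $Ks\le1/A$. So Proposition~\ref{prop:lag} applies with $\eta=\lambda^2$.

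Either $ms\ge\tau-3s$ or $ms\ge s/\lambda^2$. In both cases
\[
\frac1{ms}\le\frac1\tau+6\lambda W .
\]
At $z=(x,t-s)$, Lemma~\ref{lem:two} gives $|u(z)-1|\le2\lambda$, $|\partial_tu(z)|\le3W$ and $\partial_tu(z)\le\partial_tu(x,t)+3\lambda W$. Inserting these bounds in Proposition~\ref{prop:lag}, we get
\[
\Gamma(u)(z)\le\partial_tu(x,t)+\frac n{2\tau}+C\lambda W,
\]
with $C$ independent of $\lambda$. In particular $\Gamma(u)(z)\le CW$. Lemma~\ref{lem:two} also gives $|\nabla u|(x,t)\le|\nabla u|(z)+C\sqrt{\lambda W}$. Squaring, we find a constant $C_3$, independent of $\lambda$, such that at $(x,t)$
\[
\Gamma(u)\le\partial_tu+\frac n{2\tau}+C_3\sqrt\lambda\,W
=(1+C_3\sqrt\lambda)\,\partial_tu+\frac{n+4C_2C_3\sqrt\lambda}{2\tau}.
\]
Choose $\lambda$ with $4C_2C_3\sqrt\lambda\le\eps$, and divide by $1+C_3\sqrt\lambda$. This proves \eqref{eq:goal}.
\end{proof}

\begin{corollary}\label{cor:deg}
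Let $G$ be an unweighted graph of degree at most $D$ whose standard Laplacian satisfies $CD(\infty,0)$. Then the inequality of Theorem~\ref{thm:main} holds with $n=\lfloor D/2\rfloor$ and $K=0$, and $\delta,C$ depend only on $D$ and $\eps$.
\end{corollary}

\begin{proof}
By \cite[Theorem 1.4]{DLZ}, applied to the Markov kernel $I+\Delta/D$, such a graph satisfies $\#B(x,r)\le C(D)r^{\lfloor D/2\rfloor}$ for all $x$ and $r\ge1$. Use case (B) with $n=\lfloor D/2\rfloor+\eps/2$ and with $\eps/2$ in place of $\eps$.
\end{proof}

The truncation can be removed if one gives up the optimal constants.

\begin{corollary}\label{cor:log}
Assume (A) or (B). There are $\alpha_0$ and $C$ such that every positive solution on $B(x,R)\times[0,t]$, with $R\ge1$, satisfies at $(x,t)$
\[
\Gamma(\log u)\le\alpha_0\Big(\partial_t\log u+C\Big(\frac1t+\frac1{R^2}+K\Big)\Big).
\]
\end{corollary}

\begin{proof}
Normalize $u(x,t)=1$, and let $Y$ be the expression multiplying $\alpha_0$. Use Theorem~\ref{thm:main} with $\eps=\frac12$ if $t\ge1$, and (E1) if $t<1$. For large $C$ we get $\min\{\Gamma(u),\delta\}\le2Y$. We may assume $\delta\le1/(8\Lambda)$. If $\Gamma(u)\le\delta$, then $|u(y,t)-1|\le\frac12$ for $y\sim x$, so $\Gamma(\log u)\le4\Gamma(u)\le8Y$.

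Otherwise $Y\ge\delta/2$. Then $Z=\partial_tu+2\Lambda+1/t$ satisfies $\Lambda+1/t\le Z\le CY$. Let $y\sim x$ and $s=1/(2Z)$. The heat equation gives $u(y,t)\le\Lambda Z$. By (E3), $e^{-\Lambda s}u(x,t-s)\ge\frac12$, so (E1) gives $u(y,t)\ge1/(4\Lambda Z)$. Therefore $\Gamma(\log u)\le\Lambda\log^2(4\Lambda Z)\le CY$.
\end{proof}

\section{Harnack inequalities}\label{sec:harnack}

Integrating the gradient estimates gives the time exponent of the manifold case, up to $\eps$. The exponent obtained in \cite{B+} under $CDE(n,0)$ is $n$.

\begin{theorem}\label{thm:harnack}
Assume (A) or (B), and let $0<\eps<1$. Let $u$ be a positive solution on $V\times(0,\infty)$. For $0<T_1<T_2$ and $x,y\in V$,
\[
u(x,T_1)\le Cu(y,T_2)\Big(\frac{T_2}{T_1}\Big)^{\frac{n+\eps}2}
\exp\Big(\frac C{T_1}+CK(T_2-T_1)+\frac{Cd(x,y)^2}{T_2-T_1}\Big),
\]
where $C$ depends only on $\eps$ and the data.
\end{theorem}

\begin{proof}
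Let $T=(T_1+T_2)/2$, and let $R\to\infty$ in the gradient estimates. On $[T_1,T]$, drop the gradient term in Theorem~\ref{thm:main} and integrate at $x$. On $[T,T_2]$, use Corollary~\ref{cor:log} and Lemma~\ref{lem:path} with $f=\log u$ and $b=C(1/T+K)$.
\end{proof}

\section{Examples}\label{sec:ex}

Expanding the definition of $\Gamma_2$ gives
\begin{align*}
\Gamma_2(f)(x)={}&\frac14\sum_{y\sim x}\sum_{z\sim y}q_{xy}q_{yz}\big(f(z)-2f(y)+f(x)\big)^2+\frac12(\Delta f(x))^2\\
&-\frac14\sum_{y\sim x}q_{xy}(q_x+q_y)(f(y)-f(x))^2 .
\end{align*}
Keeping only the terms $z=x$ of the double sum, we obtain
\begin{equation}\label{eq:boch}
\Gamma_2(f)(x)\ge\frac12(\Delta f(x))^2+\frac14\sum_{y\sim x}q_{xy}(4q_{yx}-q_x-q_y)(f(y)-f(x))^2 .
\end{equation}

\subsection{Sharpness of the leading constant}

On $\Z^k$ the return probability is of order $t^{-k/2}$, so the constant in Corollary~\ref{cor:deg} is optimal. Lattices do not settle case (A), because $CD$ sees twice their dimension. We use pieces of a linear birth-death chain instead.

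\begin{prop}\label{prop:sharp}
Let $n\ge2$ and $0\le n'<n$. There is $\Lambda$ for which no constant $C$ makes
\[
-\partial_t\log u\le\frac{n'}{2t}+\frac C{t^2}
\]
valid for all positive solutions on all finite graphs satisfying \eqref{eq:bg} and $CD(n,0)$.
\end{prop}

\begin{proof}
Put $\beta=n/2$. For integers $M\ge3$ and $L\ge n$, take the path $\{L,\dots,ML\}$ with
\[
q_{k,k+1}=(k+\beta)/L,\qquad q_{k,k-1}=k/L .
\]
It satisfies \eqref{eq:bg} with $\Lambda=2M+1$, for every $L$.

To check $CD(n,0)$ we may multiply all rates by $L$. At the two endpoints the coefficient $4q_{yx}-q_x-q_y$ in \eqref{eq:boch} is non-negative, which suffices. At an interior vertex $k$ it is at least $2-2\beta$ for $y=k+1$, and at least $2\beta-2$ for $y=k-1$. Put $X=(k+\beta)(f(k+1)-f(k))$ and $Y=k(f(k)-f(k-1))$, so that $\Delta f(k)=X-Y$. By Cauchy-Schwarz, $\frac{X^2}{k+\beta}\le\frac{Y^2}k+\frac{(X-Y)^2}\beta$. Hence
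\[
\Gamma_2(f)(k)\ge\frac{(X-Y)^2}2-\frac{\beta-1}2\Big(\frac{X^2}{k+\beta}-\frac{Y^2}k\Big)\ge\frac{(\Delta f(k))^2}{n}.
\]

Return to the original rates. The reversible probability measure $\pi$ satisfies $\pi_{k+1}/\pi_k=(k+\beta)/(k+1)$. So it is non-decreasing, and proportional to $k^{\beta-1}$ up to factors depending only on $\beta$. Let $\mathcal E(f)=\sum_j\pi_jq_{j,j+1}(f(j+1)-f(j))^2$. Then
\[
\sum_k\pi_k(f(k)-f(ML))^2\le ML\sum_jj\pi_j(f(j+1)-f(j))^2\le ML^2\mathcal E(f),
\]
so the spectral gap is at least $1/(ML^2)$.

Let $\phi(k)=(2-k/L)_+$ and $J(t)=\langle\phi,P_t\phi\rangle_\pi/\langle\phi,\phi\rangle_\pi$. Since $\mathcal E(\phi)\le C_\beta L^{-2}\langle\phi,\phi\rangle_\pi$, the spectral theorem and Jensen's inequality give $J(L^2)\ge c_\beta$. At $T=\beta ML^2\log M$ the gap bound gives
\[
J(T)\le\pi([L,2L])+M^{-\beta}\le C_\beta M^{-\beta}.
\]
Suppose that the stated inequality holds with a constant $C=C(M)$. Integrating it for $u=P_t\phi$ from $L^2$ to $T$ yields
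\[
c_\beta\le e^{C(M)/L^2}(\beta M\log M)^{n'/2}\,C_\beta M^{-n/2}.
\]
Letting $L\to\infty$ gives a contradiction when $M$ is large.
\end{proof}

These paths satisfy $\#B(x,r)\le3r$ for $r\ge1$. So the restriction to unweighted graphs in (B) cannot simply be dropped.

\subsection{The truncation and the error terms}

\emph{The truncation.} On $\Z$, allow the steps $1,-1,2,-2$ at rates $\nu_1=3$, $\nu_{-1}=1$, $\nu_2=1$, $\nu_{-2}=2$. Write $f''(k)=f(k+1)-2f(k)+f(k-1)$. Then $\Delta f(0)=f''(1)+5f''(0)+2f''(-1)$, and
\[
4\Gamma_2(f)(0)=\sum_{i,j}\nu_i\nu_j\big(f(i+j)-f(i)-f(j)+f(0)\big)^2\ge9f''(1)^2+6f''(0)^2+f''(-1)^2 .
\]
So $CD(34,0)$ holds by Cauchy-Schwarz. For the solutions $u=e^{ak+\lambda(a)t}$,
\[
\frac{\partial_tu}u=8a^2-a^3+O(a^4),\qquad\frac{\Gamma(u)}{u^2}=8a^2-3a^3+O(a^4),\qquad\Gamma(\log u)=8a^2 .
\]
Take a small $a<0$ and let $t,R\to\infty$. This shows that the factor $1-\eps$ in Theorem~\ref{thm:main} cannot be replaced by $1$, and that $\delta$ must tend to $0$ with $\eps$. A small $a>0$ shows the same for $\Gamma(\log u)$ in place of $\Gamma(u)/u^2$.

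\smallskip
\emph{The term $t^{-2}$.} A single edge with $q_{xy}=1$ and $q_{yx}=b<1$ satisfies $CD(4,0)$, by \eqref{eq:boch}. For $u=P_t\one_x$ we have $u(x,t)=(b+e^{-(1+b)t})/(1+b)$. At the time when $e^{-(1+b)t}=b$, we get $-t\partial_t\log u(x,t)=\frac12\log(1/b)$. So $CD(n,0)$ implies no bound of the form $C(n)/t$ for all times.

\smallskip
\emph{The term $R^{-2}$.} On $\Z$ with the standard Laplacian, $e^{-\lambda t}\cos(\pi k/4R)$ is a positive solution on $B(0,R)$ for $R\ge2$, where $\lambda=2-2\cos(\pi/4R)$. This $\lambda$ is of order $R^{-2}$.

\subsection{A graph that satisfies $CD$ but not $CDE$}

The unweighted star with three leaves satisfies $CD(2,0)$, by \eqref{eq:boch}. Let $f$ be $1$ at the center and $\frac32,\frac34,\frac34$ at the leaves. At the center, $\Delta f=0$ and $\Gamma_2(f)-\Gamma(f,\Gamma(f)/f)=-\frac1{96}$. Lowering one leaf value slightly shows that $CDE(n,0)$ fails for every $n$. Thus the curvature hypothesis in (A) is strictly weaker than that of \cite{B+}.

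\section{Applications}\label{sec:app}

\subsection{Relative volume growth}

Write $\vol(S)=\sum_{x\in S}\mu(x)$. The growth exponent obtained in \cite{B+} under $CDE(n,0)$ is $2n$. We get the Bishop-Gromov exponent, up to $\eps$, between any two scales.

\begin{corollary}
Assume (A) with $K=0$ and symmetric weights, or (B) with $\mu\equiv1$. For $0<\eps<1$ there is $C$, depending only on $\eps$ and the data, such that
\[
\frac{\vol(B(x,R))}{\vol(B(x,r))}\le C\Big(\frac Rr\Big)^{n+\eps}\qquad(1\le r\le R).
\]
In the setting of Corollary~\ref{cor:deg} one can take $n=\lfloor D/2\rfloor$.
\end{corollary}

\begin{proof}
Let $p_t(x,y)=P_t\one_y(x)/\mu(y)$, which is symmetric. By \eqref{eq:stay} and Cauchy-Schwarz,
\[
p_{2c_0r^2}(x,x)\ge\frac1{4\vol(B(x,r))}.
\]
By Theorem~\ref{thm:harnack}, $p_{2c_0r^2}(x,x)\le C(R/r)^{n+\eps}p_{R^2}(y,x)$ for $y\in B(x,R)$. Multiply by $\mu(y)$ and sum over this ball.
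\end{proof}

\subsection{The square-root estimate without strong cut-off functions}

We finish by returning to the setting of \cite{B+}. For $K=0$ and no potential, the estimate proved there with strong cut-off functions has leading term $n/(2(1-\alpha)t)$. The cut-off hypothesis can be removed, and the leading term lowered to $(n+\eps)/4t$.

\begin{corollary}
Assume \eqref{eq:bg} and $CDE(n,0)$, and let $\alpha,\eps\in(0,1)$. There is $C=C(n,\Lambda,\alpha,\eps)$ such that every positive solution on $B(x,R)\times[0,t]$ satisfies at $(x,t)$
\[
(1-\alpha)\frac{\Gamma(\sqrt u)}u-\frac{\partial_t\sqrt u}{\sqrt u}\le\frac{n+\eps}{4t}+C\Big(\frac1{t^2}+\frac1{R^2}\Big).
\]
\end{corollary}

\begin{proof}
By Remark~\ref{rem:cde}, hypothesis (A) holds. We may assume $\eps\le\frac13$. Put $S=\Gamma(\sqrt u)/u$. As $S\to0$ we have $\Gamma(u)/u^2=(4+o(1))S$, uniformly under \eqref{eq:bg}. So there is $\delta'>0$ such that $S\le\delta'$ implies $2S\le(1-\eps)\min\{\Gamma(u)/u^2,\delta\}$. In this case Theorem~\ref{thm:main} gives the claim.

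Now let $S>\delta'$. The local estimate \eqref{eq:source} of \cite[Section 4.3]{B+} states that $S-\partial_t\sqrt u/\sqrt u\le E$, where $E=n/(2t)+C(n,\Lambda)/R$. The left side of the claim is therefore at most $E-\alpha\delta'\le E^2/(4\alpha\delta')$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BE} D.~Bakry, M.~\'Emery, \emph{Diffusions hypercontractives}, S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math. 1123 (1985), 177--206.
\bibitem{B+} F.~Bauer, P.~Horn, Y.~Lin, G.~Lippner, D.~Mangoubi, S.-T.~Yau, \emph{Li-Yau inequality on graphs}, J. Differential Geom. 99 (2015), 359--405; arXiv:1306.2561.
\bibitem{D} T.~Delmotte, \emph{Parabolic Harnack inequality and estimates of Markov chains on graphs}, Rev. Mat. Iberoamericana 15 (1999), 181--232.
\bibitem{DKZ} D.~Dier, M.~Kassmann, R.~Zacher, \emph{Discrete versions of the Li-Yau gradient estimate}, arXiv:1701.04807.
\bibitem{DLZ} Y.~Ding, S.~Liu, C.~Zhou, \emph{Wang's log-Harnack inequality for Markov chains and its applications}, arXiv:2611.02010.
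\bibitem{GHH} Q.~Guo, X.~Huang, Y.~C.~Huang, \emph{Nonnegative Bakry-\'Emery curvature on bounded-degree graphs implies volume doubling and Poincar\'e inequalities}, arXiv:2607.15522.
\bibitem{HLLY} P.~Horn, Y.~Lin, S.~Liu, S.-T.~Yau, \emph{Volume doubling, Poincar\'e inequality and Gaussian heat kernel estimate for non-negatively curved graphs}, arXiv:1411.5087.
\bibitem{KT} A.~Kor\'anyi, J.~C.~Taylor, \emph{Minimal solutions of the heat equation and uniqueness of the positive Cauchy problem on homogeneous spaces}, Proc. Amer. Math. Soc. 94 (1985), 273--278.
\bibitem{KS} N.~V.~Krylov, M.~V.~Safonov, \emph{A certain property of solutions of parabolic equations with measurable coefficients}, Izv. Akad. Nauk SSSR Ser. Mat. 44 (1980), 161--175.
\bibitem{LY} P.~Li, S.-T.~Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986), 153--201.
\bibitem{LL} Y.~Lin, S.~Liu, \emph{Equivalent properties of CD inequalities on graphs}, Acta Math. Sinica (Chinese Ser.) 61 (2018).
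\bibitem{MN} A.~Mondino, A.~Naber, \emph{Structure theory of metric measure spaces with lower Ricci curvature bounds}, J. Eur. Math. Soc. 21 (2019), 1809--1854.
\bibitem{M1} F.~M\"unch, \emph{Li-Yau inequality on finite graphs via non-linear curvature dimension conditions}, arXiv:1412.3340.
\bibitem{M2} F.~M\"unch, \emph{Remarks on curvature dimension conditions on graphs}, arXiv:1501.05839.
\bibitem{M3} F.~M\"unch, \emph{Li-Yau inequality under $CD(0,n)$ on graphs}, arXiv:1909.10242.
\bibitem{PS} G.~P\'olya, G.~Szeg\H{o}, \emph{Problems and Theorems in Analysis II}, Springer, 1976.
\bibitem{RP} E.~Russ, H.~Pajot, \emph{Infinite graphs satisfying the Bakry-\'Emery curvature condition $CD(0,n)$: the modified heat equation and applications to geometric analysis}, arXiv:2507.19235.
\bibitem{Z} Q.~Zhang, \emph{Gradient estimates and volume doubling for locally finite weighted graphs with $CD\psi(n,-K)$ condition}, arXiv:2608.30409.
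\bibitem{Dir} \emph{Li-Yau inequalities on Dirichlet spaces}, preprint, arXiv:2612.09973.
\end{thebibliography}

\end{document}
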